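\documentclass{ws-procs9x6}

\newcommand{\bsig}{\mbox{\boldmath$\sigma$}}
\newcommand{\hq}{\hat{\bf q}}

\begin{document}

\title{Chiral quark spin filtering at the amplitude level and
transverse momentum dependence of hyperon polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\address{}

\maketitle

\abstracts{The chiral quark spin filtering mechanism is formulated for
amplitudes and solved without the semiclassical correspondence between
transverse momentum and impact parameter. We show that a pure imaginary
$U$-matrix gives no polarization, while the phase required by crossing gives
$P_\Lambda=-\chi(x_F)\tanh(\beta p_\perp/x_F)$ in the high energy limit. The
sign is derived, the function $\chi$ follows from the quark--kaon vertex, and
$\beta$ is fixed by the growth of the total cross-section. Conditions for a
plateau at finite energy and in the presence of intrinsic transverse momentum
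are also obtained.}

Fifty years after its discovery\cite{bunce}, the transverse polarization of
hyperons produced by unpolarized protons still has no accepted
explanation\cite{hns}. The $\Lambda$-hyperon is the natural testing ground for
any proposed mechanism. It is the best measured case, and in the $SU(6)$ model
its spin coincides with that of the strange quark.

The pattern to be explained is simple\cite{data}. In the proton fragmentation
region $P_\Lambda$ is negative and shows little dependence on energy. Its
magnitude rises with $p_\perp$ up to about 1 GeV/c and then stays on a plateau
whose height is nearly proportional to $x_F$. At small $x_F$ the LHC
data are compatible with zero\cite{atlas}.

Perturbative QCD does not produce such a plateau. The leading twist
contribution is negligible\cite{kpr}, and the contributions of twist-three
correlations\cite{tw3} and of polarizing fragmentation functions\cite{pff} are
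power suppressed at large $p_\perp$. With gluon saturation included, the
polarization peaks near the saturation scale and then falls\cite{bd}.

The best known nonperturbative mechanisms, string breaking\cite{lund} and
Thomas precession\cite{dgm}, are semiclassical. A quantum version of the former
has recently been used in simulations of DIS\cite{kerbizi}.
Burkardt\cite{burk} explained the signs of hyperon polarizations by the
transverse displacement of quarks in a polarized baryon together with an
assumed attraction. Absorptive corrections to spin amplitudes with Regge phases
have been calculated for forward neutron production\cite{kop}.

Our starting point is the spin filtering mechanism of Troshin and
Tyurin\cite{tt,ttlong}. In this mechanism the emission of a kaon shifts the
strange quark in the impact parameter plane in a direction correlated with its
spin, so that the two spin states interact with different strength. For large
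$p_\perp$ these authors obtained
\begin{equation}\label{old}
P_\Lambda\propto -x_F\,r^{flip}M/\zeta ,
\end{equation}
where $r^{flip}$ is the size of the shift and $\zeta/M$ is the range of the
generalized reaction matrix $U(s,b)$. The estimate (\ref{old}) is of first
order in the shift and contains an undetermined factor and a free length. It
rests on the identification of large $p_\perp$ with small $b$, and the
direction of the shift relative to the production plane is an input. The later
versions of the mechanism\cite{ttlater} keep these features.

Here we calculate the polarization from the amplitudes. The main result,
Eq.~(\ref{main}), gives the whole $p_\perp$-dependence at high energy, with its
sign and normalization and to all orders in the shift. It also ties the onset
of the plateau to the growth of the total cross-section.
Eqs.~(\ref{moment}) and (\ref{pole}) give the sign and the plateau at finite
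energy.

Two of our tools come from nuclear physics. These are the separation of
near-side and far-side waves\cite{nearfar}, whose imbalance has long been known
to polarize reaction products\cite{newns}, and the dominance of poles at complex
impact parameter\cite{amado}. The poles of the $U$-matrix amplitude have been
used before for the unpolarized $\Lambda$ spectrum\cite{ttlong}.

To define the model, let ${\bf e}$ be the unit vector along the beam (the third
axis). Let ${\bf b}=b{\bf n}$ point from the target to the projectile, and put
$\tau({\bf a})=\bsig\cdot({\bf e}\times{\bf a})$ for any transverse vector
${\bf a}$. We adopt three assumptions of the filtering
mechanism\cite{tt,ttlong}. First, the $\Lambda$ has the spin of the constituent
quark $S$ created in the transition $U\to K^++S$. Second, a displacement of
this quark changes the impact parameter at which the transition strength is
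evaluated by $x_F$ times that displacement. Third, production in the
fragmentation region is a quasi two-particle reaction with the unitarized
amplitude
\begin{equation}\label{amp}
F({\bf q})=\int d^2b\,e^{-i{\bf q}\cdot{\bf b}}\,D\,V({\bf b}),\qquad
D=\frac{1}{1-iU(s,b)},\qquad {\bf q}=\frac{{\bf p}_\perp}{x_F}.
\end{equation}
Troshin and Tyurin used (\ref{amp}) with a real scalar $V$ for the unpolarized
cross-section\cite{ttlong}. Here $V$ is a $2\times2$ matrix which maps the
initial spin to the final one. It also depends on unobserved variables, and
integration over them is implied in products such as $VV^\dagger$ and in the
norm $({\rm Tr}\,VV^\dagger)^{1/2}$. The polarization along the normal
${\bf e}\times\hq$, where $\hq={\bf q}/q$, is
\begin{equation}\label{pdef}
P_\Lambda={\rm Tr}\,[\tau(\hq)FF^\dagger]\,/\,{\rm Tr}\,[FF^\dagger].
\end{equation}

The spin structure of $V$ follows from the pseudoscalar coupling of the chiral
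quark model\cite{mg}. A light-front spinor\cite{lb} with spin state $\xi$ has
the right and left components $\sqrt m A\xi$ and $\sqrt m (A^\dagger)^{-1}\xi$,
where
\[
A=\frac{1}{\sqrt{mp^+}}
\left(\begin{array}{cc}p^+&0\\ p_1+ip_2&m\end{array}\right).
\]
Take the $U$-quark at rest, and let the $S$-quark have $p^+=zm_U$ and
transverse momentum ${\bf k}$, with $0<z<1$ fixed. As a matrix in spin space,
\[
\bar u_S\gamma_5u_U=\sqrt{m_Sm_U}\,(A_S^{-1}-A_S^\dagger)
=z^{-1/2}[\Delta+i\tau({\bf k})]\,\sigma_3,
\]
where $\Delta=m_S-zm_U$ is positive because $m_S>m_U$. The factor $\sigma_3$
acts on the unpolarized initial quark and can be dropped. In terms of the
quark--kaon separation ${\bf r}$ the wave function is therefore
$\psi=\Delta\varphi+\tau(\nabla\varphi)$, where $\varphi(r)$ is the Fourier
transform of the scalar part of the vertex. We take $\varphi$ smooth, positive
and decreasing, with $\varphi,\nabla\varphi=O(e^{-\epsilon r})$.

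The $S$-quark is displaced from its parent by $(1-z){\bf r}$. Denoting the
transition strength by $v(b)$, a positive and rapidly decreasing function, we
have
\begin{equation}\label{V}
V({\bf b})=v(|{\bf b}+\eta{\bf r}|)\,[\Delta\varphi+\tau(\nabla\varphi)],
\qquad \eta=x_F(1-z),
\end{equation}
with ${\bf r}$ as the unobserved variable. It follows that
$VV^\dagger=I_0(b)+I_1(b)\tau({\bf n})$, where
\begin{equation}\label{I}
I_0=\int d^2r\,v^2\,[\Delta^2\varphi^2+(\nabla\varphi)^2],\qquad
I_1=\Delta\int d^2r\,v^2\;{\bf n}\cdot\nabla\varphi^2 .
\end{equation}
The function ${\bf n}\cdot\nabla\varphi^2$ is odd in ${\bf r}$. It is positive
for ${\bf n}\cdot{\bf r}<0$, where $v^2$ is larger than at the opposite point.
Hence $I_1>0$ for $b>0$, and the filter polarizes the quarks produced at
${\bf b}$ along ${\bf e}\times{\bf n}$.

This is a polarization in position space, and by itself it is not observable.
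Suppose that $U$ is pure imaginary, as in the derivation of (\ref{old}), so that
$D$ is real. The operation $X\to\sigma_1X^*\sigma_1$ leaves $\sigma_1$,
$\sigma_2$ and $DV$ unchanged, and so it turns $F({\bf q})$ into $F(-{\bf q})$.
The transverse spin vectors at ${\bf q}$ and $-{\bf q}$ are then equal.
Rotation by $\pi$ about the beam shows that they are opposite. Thus
\begin{equation}\label{zero}
P_\Lambda=0\quad\mbox{at all $s$, $x_F$ and $p_\perp$ if $D$ is real.}
\end{equation}
This is an instance of the familiar need for a relative phase\cite{soffer}. It
shows that the shift and absorption alone cannot lead to (\ref{old}).

The missing phase is supplied by crossing. For crossing-even scattering at high
energy the elastic amplitude $f_{el}=U/(1-iU)$ obeys\cite{eden}
$f_{el}(e^{i\pi}s,b)=-f_{el}^*(s,b)$, and $U$ obeys the same relation. If $U$
grows as $s^\lambda$, this relation and ${\rm Im}\,U>0$ give
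\begin{equation}\label{U}
U=iu\,e^{-i\theta},\qquad \theta=\pi\lambda/2,\qquad u(s,b)>0 .
\end{equation}
We leave the exponent free in the range $0<\lambda<1$ and neglect crossing-odd
exchanges.

The sign of the effect can now be found at any energy and for any decreasing
profile $u$. Write $D=|D|e^{i\alpha}$, so that
$\alpha'=u'\sin\theta\,|D|^2$, where primes denote derivatives in $b$. By
Parseval's identity,
\[
\int\frac{d^2q}{(2\pi)^2}\,{\rm Tr}\,[\tau({\bf q})FF^\dagger]
=\int d^2b\;{\rm Tr}\,[(DV)^\dagger\,\tau(-i\nabla)\,DV].
\]
The term in which $\nabla$ acts on $|D|V$ is the same moment for a real $D$,
and it vanishes by (\ref{zero}). The remaining term is
$2\int d^2b\,\alpha'|D|^2I_1$. Dividing by the integrated spectrum, we find for
the average over hyperons with given $x_F$
\begin{equation}\label{moment}
\langle p_\perp P_\Lambda\rangle=-x_F\sin\theta\;
\frac{\int_0^\infty b\,db\,|u'|\,I_1/|1-iU|^4}
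{\int_0^\infty b\,db\,I_0/|1-iU|^2}<0 .
\end{equation}
This has the form of a lensing relation\cite{burk}. Here the attraction is a
consequence of the growth of $U$ with energy, and the direction of the
displacement is a consequence of $m_S>m_U$.

To obtain the dependence on $p_\perp$ we use the exponential profiles of the
original model,
\begin{equation}\label{prof}
u=e^{-\mu(b-R)},\qquad v\propto e^{-\nu b},\qquad
R=\frac{\lambda}{\mu}\ln\frac{s}{s_0},
\end{equation}
with $\mu=M/\zeta$ and $\mu/2\le\nu<\mu$. The value $\nu=\mu/2$ corresponds to
$v^2\propto{\rm Im}\,U$. We put $\kappa=\nu\eta$ and assume $\kappa<\epsilon$.

For any vector ${\bf a}$ the quantity
$|{\bf b}+{\bf a}|-b-{\bf n}\cdot{\bf a}$ is nonnegative and equals
$({\bf n}\times{\bf a})^2/2b+O(a^3/b^2)$. Inserting this into (\ref{V}) gives
the expansion in norm
\begin{equation}\label{edge}
V=e^{-\nu b}\,[\Phi({\bf n})+\Phi_1({\bf n})/b+O(b^{-2})],
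\end{equation}
where $\Phi=e^{-\kappa{\bf n}\cdot{\bf r}}\psi$ and
$\Phi_1=-\frac12\nu\eta^2({\bf n}\times{\bf r})^2\Phi$ are smooth in ${\bf n}$.
The norm of $e^{\nu b}V$ is bounded for all $b$. Integrating by parts in the
spin dependent term of (\ref{I}), we get
\begin{equation}\label{phi}
\Phi({\bf n})\Phi^\dagger({\bf n})=N_\kappa[1+\chi\,\tau({\bf n})],\qquad
\Phi({\bf n})\Phi^\dagger(-{\bf n})=N_0,
\end{equation}
where
\begin{eqnarray}
N_\kappa&=&\int d^2r\,e^{-2\kappa{\bf n}\cdot{\bf r}}\,
[\Delta^2\varphi^2+(\nabla\varphi)^2]\;\ge\;N_0,\nonumber\\
\chi&=&\frac{2\kappa\Delta}{N_\kappa}\int d^2r\,
e^{-2\kappa{\bf n}\cdot{\bf r}}\varphi^2 .\label{chi}
\end{eqnarray}
Clearly $\chi>0$, and positivity of $\Phi\Phi^\dagger$ gives $\chi\le1$.

For a Gaussian vertex, $\varphi=\exp(-k_0^2r^2/2)$, one has
$(\nabla\varphi)^2=k_0^4r^2\varphi^2$. The mean of $k_0^4r^2$ with the weight
$e^{-2\kappa{\bf n}\cdot{\bf r}}\varphi^2$ is $k_0^2+\kappa^2$, and therefore
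\begin{equation}\label{gauss}
\chi(x_F)=\frac{2\kappa\Delta}{\Delta^2+k_0^2+\kappa^2},\qquad
\kappa=x_F(1-z)\nu .
\end{equation}

The next step does not depend on the unitarization scheme. Let
$D=d(ue^{-i\theta})$, where $d(u)$ is real for $u>0$, analytic for
$|\arg u|\le\theta$ and bounded there by ${\rm const}/(1+|u|)$. The $U$-matrix
corresponds to $d=1/(1+u)$ and eikonal absorption to $d=e^{-u}$. With $y=b-R$
we have
\[
De^{-\nu b}=e^{-\nu R}f(y),\qquad f(y)=e^{-\nu y}\,d(e^{-\mu y-i\theta}).
\]
The function $f$ is independent of energy and falls exponentially as
$y\to\pm\infty$. Production thus takes place on a ring of radius $R$ and fixed
width, and the contribution of the region $b<R/2$ to (\ref{amp}) is
exponentially small in $R$.

For $b>R/2$ the azimuthal integral is given by its stationary points
${\bf n}=\pm\hq$:
\begin{eqnarray*}
\int d\phi\,e^{-i{\bf q}\cdot{\bf b}}\Phi({\bf n})&=&
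\sqrt{\frac{2\pi}{qb}}\,\Big[e^{-iqb+i\pi/4}\Phi(\hq)
+e^{iqb-i\pi/4}\Phi(-\hq)\Big]\\
&&{}+O(b^{-3/2}).
\end{eqnarray*}
The other two terms of (\ref{edge}) contribute $O(b^{-3/2})$ and $O(b^{-2})$.
Since $\sqrt b=\sqrt R\,[1+O(|y|/R)]$, the radial integration yields
\begin{eqnarray}
F&=&e^{-\nu R}\sqrt{\frac{2\pi R}{q}}\,
\Big[e^{-iqR+i\pi/4}\hat f(q)\,\Phi(\hq)\nonumber\\
&&{}+e^{iqR-i\pi/4}\hat f(-q)\,\Phi(-\hq)+O(1/R)\Big],\label{nf}
\end{eqnarray}
where $\hat f(t)=\int dy\,e^{-ity}f(y)$. The error is uniform in any interval
$0<q_1\le q\le q_2$. The two terms are the waves from the near and far sides of
the ring, and by (\ref{phi}) they are oppositely polarized.

Their relative weight can be found exactly. We substitute $u=e^{-\mu y}$ and
rotate the integration ray by the angle $\theta$, which is allowed because
$0<\nu<\mu$. With $j=(\nu+it)/\mu$,
\begin{equation}\label{mellin}
\hat f(t)=\frac{e^{i\theta j}}{\mu}\,G(j),\qquad
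G(j)=\int_0^\infty du\,u^{j-1}d(u).
\end{equation}
Since $d$ is real on the positive axis, $G(j^*)=G^*(j)$. Consequently
\begin{equation}\label{balance}
|\hat f(-q)|^2=e^{2\beta q}\,|\hat f(q)|^2,\qquad
\beta=\frac{2\theta}{\mu}=\pi\frac{dR}{d\ln s}.
\end{equation}
The function $d$ and the slope $\nu$ have dropped out of this ratio. In the two
schemes mentioned above $G(j)=\pi/\sin\pi j$ and $G(j)=\Gamma(j)$. Neither
has zeros, and for a general $d$ we exclude the isolated values of $q$ where
$G$ vanishes.

Put $G((\nu+iq)/\mu)=\sqrt{E(q)}\,e^{i\omega(q)}$. Eqs.~(\ref{phi}), (\ref{nf})
and (\ref{mellin}) give the spin density matrix
\begin{eqnarray}
FF^\dagger&\propto&\frac{E(q)}{q}\,\Big[\cosh\beta q
-\chi\,\tau(\hq)\sinh\beta q\nonumber\\
&&{}+\frac{N_0}{N_\kappa}\sin(2qR-2\omega)+O(1/R)\Big].\label{rho}
\end{eqnarray}
The third term describes diffraction fringes. It does not depend on spin, and
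integration by parts shows that its integral over any fixed bin in $p_\perp$ is
$O(1/R)$. Thus, once the fringes are not resolved, the polarization is
\begin{equation}\label{main}
P_\Lambda(x_F,p_\perp)=-\chi(x_F)\,
\tanh\left(\pi\,\frac{dR}{d\ln s}\,\frac{p_\perp}{x_F}\right).
\end{equation}
More precisely, the polarization in any fixed bin $0<p_1\le p_\perp\le p_2$
differs by $O(1/\ln s)$ from the average of (\ref{main}) with the limiting
spectrum $E(q)\cosh\beta q\,dq$.

The polarization (\ref{main}) is negative and independent of energy. Its
magnitude rises linearly at small $p_\perp$ and saturates at $\chi$. The
plateau is generated at the edge $b\simeq R$, where the far side of the ring
comes to dominate. This explains why the effect survives at asymptotic
energies, although the elastic amplitude becomes predominantly imaginary (cf.
the recent discussion by Troshin and Tyurin\cite{ttreal}). Indeed,
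${\rm Re}f_{el}/{\rm Im}f_{el}$ tends to zero at any fixed $b$, but at $b=R$ it
remains equal to $\tan(\theta/2)$.

The estimate (\ref{old}) is recovered as a limiting case. For $2\nu=M/\zeta$,
large $p_\perp$ and to first order in $\kappa$, Eqs.~(\ref{chi}) and
(\ref{main}) give
\begin{equation}\label{rflip}
P_\Lambda=-x_F\,r^{flip}\frac{M}{\zeta},\qquad
r^{flip}=\frac{(1-z)(m_S-zm_U)}{(m_S-zm_U)^2+\langle k^2\rangle},
\end{equation}
where $\langle k^2\rangle=\int d^2r\,(\nabla\varphi)^2/\int d^2r\,\varphi^2$.
The undetermined factor is thus unity, and the length is now calculated. One
may instead keep a rigid radial shift $\delta=x_Fr^{flip}$ as a parameter. This
amounts to $V=e^{-\nu b}\exp[\nu\delta\,\tau({\bf n})]$, for which (\ref{phi})
and hence (\ref{main}) hold with $\chi=\tanh 2\nu\delta$.

The corrections to (\ref{main}) decrease only logarithmically, so it is
important that a plateau also exists at fixed energy. Let $U$ be an even
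function of $b$, analytic in the strip $|{\rm Im}\,b|\le h$ and vanishing there
at infinity. Let $1-iU$ have just two zeros $\pm b_0$ in the strip, both
simple, with $0<{\rm Im}\,b_0<h$. Let $V({\bf b})$ be analytic for
$|{\rm Im}\,{\bf b}|\le h$, with a norm that falls exponentially in
$|{\rm Re}\,{\bf b}|$, and let $V(-b_0\hq)\ne0$. Nothing is assumed about the
phase or spin structure of $V$.

Direct ${\bf q}$ along the first axis and integrate (\ref{amp}) over $b_1$ at
fixed real $b_2$. The quantity $2({\rm Im}\sqrt X)^2=|X|-{\rm Re}\,X$ does not
increase with ${\rm Re}\,X$, and it strictly decreases off the positive real
axis. This has two consequences. First, $|{\rm Im}\,b|\le|{\rm Im}\,b_1|$, so
the only singularity for $-h\le{\rm Im}\,b_1\le0$ is the pole at $b_1=-\rho$,
where $\rho=(b_0^2-b_2^2)^{1/2}$ and ${\rm Im}\,\rho>0$. Second,
${\rm Im}\,\rho$ strictly increases with $|b_2|$.

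Choose $c$ and $h'$ such that ${\rm Im}\,b_0<h'<{\rm Im}\,\rho(c)<h$. Move the
contour to ${\rm Im}\,b_1=-h$ for $|b_2|\le c$, and to ${\rm Im}\,b_1=-h'$
otherwise. The pole is crossed only in the first case, and $D$ is bounded on
the new contours. Hence
\[
F=\int_{-c}^{c}db_2\,e^{iq\rho}\,Z(b_2)\,V(-\rho,b_2)+O(e^{-h'q}),
\]
where $Z$, which is $-2\pi i$ times the residue of $D$, is smooth and nonzero.
Since $\rho=b_0-b_2^2/2b_0+O(b_2^4)$, the point $b_2=0$ is a nondegenerate
saddle and the only maximum of $|e^{iq\rho}|$. Laplace's method gives
$F={\rm const}\cdot q^{-1/2}e^{iqb_0}[V(-b_0\hq)+O(1/q)]$, and so
\begin{equation}\label{pole}
P_\Lambda=\left.\frac{{\rm Tr}\,[\tau(\hq)VV^\dagger]}{{\rm Tr}\,[VV^\dagger]}
\right|_{{\bf b}=-b_0\hq}+O(1/p_\perp).
\end{equation}
The polarization tends to a constant because unitarity puts the same pole into
all spin amplitudes and all unobserved channels.

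As an example take (\ref{V}) and (\ref{U}) with Gaussian profiles,
$u=g\,e^{-b^2/2B}$ and $v=e^{-b^2/4B}$, where $g>0$ need not be large. The zeros
are at $b^2=2B[\ln g+i(m\pi-\theta)]$ with odd $m$. For $\theta>0$ the pair
nearest to the real axis has $m=1$, and ${\rm Re}\,b_0>0$. An imaginary shift
of ${\bf b}$ multiplies $|v|$ by a factor independent of ${\bf r}$. Therefore
(\ref{pole}) becomes
\begin{equation}\label{finite}
\lim_{p_\perp\to\infty}P_\Lambda=
-I_1({\rm Re}\,b_0)/I_0({\rm Re}\,b_0)<0 .
\end{equation}
This limit stays finite as $\theta\to+0$. A small phase only delays the
plateau.\footnote{The sign need not follow that of the forward real part. Let
$g=1$ and let the slope in $u$ be complex, $B=|B|e^{-i\vartheta}$ with small
$\vartheta>0$, as for a shrinking diffraction cone. The zeros with $m=\pm1$
have $({\rm Im}\,b)^2=|B|(\pi\mp\theta)(1\mp\sin\vartheta)$. For the same real
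$v$, Eq.~(\ref{finite}) then holds if $\theta>-\pi\sin\vartheta$. This includes
$\theta=-\vartheta$, where $\int d^2b\,U$ is pure imaginary.}

We next relax the quasi two-particle kinematics, returning to the profiles
(\ref{prof}) and the $U$-matrix scheme. Let ${\bf p}_\perp=x_F{\bf Q}$ with
${\bf Q}={\bf q}+{\bf l}$, where the intrinsic momentum ${\bf l}$ has a smooth,
positive, decreasing and spin independent distribution $w(l)$. By Parseval's
identity in one and two dimensions, the integral of the nonoscillating part of
(\ref{rho}) reproduces the full norm of $F$ as $s\to\infty$. No probability
therefore escapes to $q=0$ or $q=\infty$, and in this limit
\begin{equation}\label{smear}
P_\Lambda=-\chi\,
\frac{\int dq\,d\phi\;E(q)\sinh\beta q\,\cos\phi\;w(|{\bf Q}-{\bf q}|)}
{\int dq\,d\phi\;E(q)\cosh\beta q\;w(|{\bf Q}-{\bf q}|)},
\end{equation}
where $\phi$ is the angle between ${\bf q}$ and ${\bf Q}$. Pairing $\phi$ with
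$\pi-\phi$ shows that $-\chi<P_\Lambda<0$ for every $p_\perp>0$.

The behavior at large $p_\perp$ depends on two slopes. The spectrum before
smearing, $W(q)=E(q)\cosh(\beta q)/q$, is asymptotically proportional to
$e^{-a_0q}/q$ with $a_0=2\pi/\mu-\beta$. Suppose that $-d\ln w/dl$ tends to a
limit $a\ne a_0$, which may be infinite.

If $a>a_0$, as for a Gaussian $w$, we use ${\bf l}$ as the integration variable
and divide both integrals by $W(Q)$. The disc $q<1$ gives a vanishing
contribution. Outside it $W(q)/W(Q)$ has a positive limit at fixed ${\bf l}$
and is bounded by ${\rm const}\cdot(1+l)e^{a_0l}$, while
$\tanh\beta q\,\cos\phi\to1$. Dominated convergence gives $P_\Lambda\to-\chi$,
so the height of the plateau is unchanged.

If $a<a_0$, we divide by $w(Q)$. The ratio $w(|{\bf Q}-{\bf q}|)/w(Q)$ tends to
$e^{aq\cos\phi}$ and is bounded by ${\rm const}\cdot e^{a'q}$ with $a<a'<a_0$.
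The limit is then given by (\ref{smear}) with $w$ replaced by $e^{aq\cos\phi}$.
For $a>0$ this is a lower but nonzero plateau, and for $a=0$ it vanishes.

In particular, let $w\propto(1+l^2/l_0^2)^{-\gamma/2}$ with $\gamma>2$. Then
$Q[w(|{\bf Q}-{\bf q}|)/w(Q)-1]$ tends to $\gamma q\cos\phi$ and is bounded by
${\rm const}\cdot(1+q)^{\gamma+1}$, which gives
\begin{equation}\label{power}
P_\Lambda\simeq-\frac{\gamma\chi x_F}{2p_\perp}\,
\frac{\int_0^\infty dq\,qE(q)\sinh\beta q}{\int_0^\infty dq\,E(q)\cosh\beta q}.
\end{equation}
Proportionality to the local slope of the spectrum is familiar from models with
a spin dependent momentum kick\cite{ryskin}. Eq.~(\ref{smear}) contains both
this regime and the plateau. It predicts that the plateau ends where a
power-like intrinsic tail takes over the spectrum.

The scale in (\ref{main}) can be estimated without using spin data. In the
$U$-matrix scheme
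$\sigma_{tot}=8\pi\int b\,db\,{\rm Im}f_{el}\simeq4\pi R^2$. If
$\sigma_{tot}\simeq H\ln^2s$, then
\begin{equation}\label{H}
\beta=\sqrt{\pi H}/2 .
\end{equation}
The fitted value\cite{pdg} $H\simeq0.27$ mb gives $\beta\simeq0.74$ GeV$^{-1}$
(for a black disc $\beta$ is larger by $\sqrt2$). At $x_F=0.5$ the polarization
then reaches $90\%$ of its plateau at $p_\perp\simeq1$ GeV/c, which is where
saturation is observed. For the height we take, as an illustration,
$m_U=0.33$ GeV, $m_S=k_0=0.5$ GeV, $z=1/2$ and $2\nu=M/\zeta=1$ GeV.
Eqs.~(\ref{gauss}) and (\ref{rflip}) give $r^{flip}\simeq0.09$ fm and
$\chi\simeq0.46\,x_F/(1+0.17x_F^2)$. The plateau is at $-0.22$ for $x_F=0.5$
and at $-0.33$ for $x_F=0.8$, which is the observed size\cite{hns,data}.

These numbers are estimates, and no fit to the data has been made. The product
$\mu R$ is not large at existing energies, intrinsic momentum changes the onset
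according to (\ref{smear}), and secondary exchanges affect the phase in the
fixed target range. At fixed energy the cusp of the profiles (\ref{prof}) at
$b=0$ produces a power-like tail\cite{ttlong}, to which neither (\ref{main})
nor (\ref{pole}) applies. The results are consequences of the model stated
above and have not been derived from QCD. In particular, the approximate
linearity in $x_F$ is inherited from its second assumption.

Within this model the polarization separates into a factor determined by the
chiral vertex and a factor determined by unitarity and crossing. The second
factor is not specific to the $\Lambda$. Its derivation used only the expansion
(\ref{edge}) and the first relation in (\ref{phi}), and for a spin one-half
particle that relation follows from rotation and reflection symmetry. Any
hyperon whose production amplitude has the form (\ref{edge}) therefore obeys
(\ref{main}) with its own $\chi$, of either sign, and
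\[
|P|\le\tanh(\beta p_\perp/x_F),
\]
with equality for $\Phi=1\pm\tau({\bf n})$. The same holds for the
single--spin asymmetry of forward mesons, where $\Phi^\dagger\Phi$ takes the
place of $\Phi\Phi^\dagger$. Where intrinsic momentum can be neglected, the
ratios of these observables at equal $x_F$ should become independent of
$p_\perp$ at high energy, even below the plateau. Forward measurements at RHIC
and the LHC could test this prediction.

\end{document}
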